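\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\negl}{\mathrm{negl}}

\begin{document}
\title{Quantum Deletion Codes with the Redundancy of Classical Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks how much redundancy is added when a classical code is turned into an exact quantum code for a fixed number $t$ of deletions on $n$ qubits.
If the quantum code is supported on a classical $t$-deletion code, the answer is $t\log n+O(\log\log n)$.
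The paper then gives a different derivation that adds nothing to first order.
For every $\varepsilon>0$, a classical $s$-bit sketch for $t$ substring edits of length $\varepsilon\log n$ yields a quantum code of redundancy at most $s+\varepsilon\log n$ for $t$ deletions, insertions and single-qubit errors.
By the same method, the optimal redundancy for one deletion together with one arbitrary single-qubit error is shown to be $(2+o(1))\log n$.
\end{abstract}

\section{Introduction}
The aim of this paper is to compare the redundancy of quantum deletion codes with that of classical codes.
The number $t$ of errors is fixed, the length $n$ grows, and error-correction is always exact.

Levenshtein \cite{Lev} showed that the optimal redundancy of classical binary $t$-deletion codes lies between $t\log n$ and $2t\log n$, up to additive constants.
For $t\ge2$, the upper coefficient was lowered only recently, to $2t-1$, by En Gad \cite{EnGad}.

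Quantum deletion codes have been obtained from permutation-invariant states \cite{Ouyang,AAB} and by reducing deletions to erasures \cite{LTY,MH,HagRS}.
Hagiwara \cite{Hag}, extending \cite{NH}, proposed to derive them from classical deletion codes, by taking superpositions over the parts of a homogeneous partition.
His single-deletion codes have rate tending to $1$, but redundancy $\Omega(n/\log n)$.
He asked whether the partition method extends to high rate codes for several deletions.
Partition codes of positive rate for linearly many deletions were obtained in \cite{EAB}.

We first determine what any such extension can achieve.
The best quantum code supported on a classical $t$-deletion code has $t\log n+O(\log\log n)$ more redundancy than the best classical code (Theorem~\ref{thm:price}).
Thus the method cannot go below the coefficient $2t$, however much classical codes improve.

The main result is a derivation without this loss (Theorem~\ref{thm:main}).
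Bit sequences are replaced by large subspaces, called sectors.
Each sector is a quantum code, all sectors have the same Knill--Laflamme constants, and sectors are named by classical strings on which a quantum error acts as a short substring edit.
A classical sketch for substring edits then selects sectors whose sum is a quantum code.
No separate checks for phase errors are needed.

Section~\ref{sec:opt} applies the sectors to one deletion combined with one arbitrary single-qubit error.
The redundancy is $(2+o(1))\log n$, which is optimal even among degenerate codes (Theorem~\ref{thm:opt}).

These are existence results, with no claim of efficient encoding.
The optimal coefficient for $t\ge2$ deletions is not determined here.
Theorem~\ref{thm:main} bounds it by the answer to a classical problem.

\section{Preliminaries}
We write $\log$ for $\log_2$.
The length $n$ is sufficiently large in terms of all fixed parameters.
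Constants in $O(\cdot)$ depend only on $t$.
The symbol $\negl$ denotes a quantity of size $n^{-\omega(1)}$, uniformly in all other variables.

\subsection{Fundamentals of Quantum Error-Correction}
The operator norm is $\|\cdot\|$, and $\tr$ is the trace divided by the dimension.
A quantum code is a subspace $Q\subset(\mathbb{C}^2)^{\otimes n}$.
Its redundancy is $n-\log\dim Q$.

\begin{Fact}[\cite{KL}]\label{fact:KL}
A code with projection $P$ corrects a set $\mathcal E$ of operators, and every channel with Kraus operators in their span, if and only if $PE^\dagger FP\in\mathbb{C}P$ for all $E,F\in\mathcal E$.
\end{Fact}

Outputs of different lengths are regarded as orthogonal.

\subsection{Fundamentals of Classical Deletion Codes}
A set $C\subset\{0,1\}^n$ is a classical $t$-deletion code if no two of its words have a common subsequence of length $n-t$.
The least value of $n-\log|C|$ is denoted by $r_C(n,t)$.

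\begin{Fact}[\cite{Lev}]\label{fact:Lev}
We have $t\log n-O(1)\le r_C(n,t)\le 2t\log n+O(1)$.
A word of length $n$ with $\rho\ge t$ runs has at least $\binom{\rho-t+1}{t}$ subsequences of length $n-t$.
\end{Fact}

\begin{Definition}[Sketch, $s(n,t,b)$]
A $b$-substring edit replaces a substring of length at most $b$ by a word of length at most $b$.
A sketch for $t$ such edits is a map $\{0,1\}^n\to\{0,1\}^s$ that separates any two distinct words within $2t$ such edits of each other.
The least possible $s$ is denoted by $s(n,t,b)$.
\end{Definition}

This is the document exchange problem for substring edits; see \cite{NRBW}.
Greedy coloring gives $s(n,t,b)\le 2t\log n+O(b)$.

\subsection{Facts from Convexity and Probability}
\begin{Fact}[\cite{Tv}]\label{fact:Tv}
Any $(K-1)(d+1)+1$ points of $\mathbb{R}^d$ can be divided into $K$ parts whose convex hulls have a common point.
\end{Fact}

\begin{Fact}[\cite{Bar}]\label{fact:Bar}
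If a point lies in the convex hull of each of $d+1$ subsets of $\mathbb{R}^d$, it is a convex combination of $d+1$ points, one from each subset.
\end{Fact}

\begin{Fact}[Auerbach Basis]
Every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm $1$.
\end{Fact}

\begin{Fact}[\cite{HL}]\label{fact:HL}
Let $S\subset\{0,1\}^{\Z}$ be defined by a set of allowed windows of a fixed length.
Suppose that the distances at which some window can recur in elements of $S$ have greatest common divisor $1$.
Then $S$ carries a stationary finitely dependent process, that is, one whose restrictions to sets more than a fixed distance apart are independent.
\end{Fact}

\section{Quantum Deletion Errors and Diagrams}
\begin{Definition}[Edit]
For bits $a,b$, the operators $\bra{a}$, $\ket{a}$ and $\ket{b}\!\bra{a}$, applied at one position, are called a deletion, an insertion and a single-qubit error.
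All three are called edits.
A quantum $t$-deletion code corrects all products of $t$ deletions.
A quantum $t$-edit code corrects all products of at most $t$ edits.
\end{Definition}

The deletions at position $i$ are the Kraus operators of the partial trace over the $i$th qubit, so this is the usual model.

\begin{Definition}[Diagram, $\cV_k(\ell)$]
A $k$-diagram on $\ell$ qubits is an operator
$$M=\sum_{a_0,\dots,a_g}\ket{a_0v_1a_1\cdots v_ga_g}\bra{a_0u_1a_1\cdots u_ga_g}.$$
Each $a_i$ ranges over all words of a fixed length and is called a segment.
The pairs $(u_i,v_i)$ of fixed words, not both empty, are called gaps, and $\sum|u_i|=\sum|v_i|\le k$.
The input positions of the $u_i$ and the output positions of the $v_i$ are called defects.
The shift of a segment is its output position minus its input position.
The span of the $k$-diagrams is $\cV_k(\ell)$.
\end{Definition}

From here on, $k:=6t$.
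There are $\ell^{O(1)}$ $k$-diagrams, and their shifts are at most $k$ in absolute value.
The space $\cV_k(\ell)$ contains the identity and is closed under adjoints.
Each edit opens at most one gap and adds at most one input defect.
Hence, if $E,F$ are products of at most $t$ edits with the same output length, then $E^\dagger F$ is zero or a $2t$-diagram with at most $2t$ gaps.

The first lemma extends the sphere-packing bound to degenerate codes.
The use of leading words for monotone maps is borrowed from \cite{DS}.

\begin{Lemma}\label{lem:lower}
A quantum $t$-deletion code has redundancy at least $t\log n-O(1)$.
A code correcting one deletion together with one single-qubit error has redundancy at least $2\log n-O(1)$.
\end{Lemma}
\begin{proof}
The leading word of a nonzero vector is the lexicographically largest word in its support.
A code $Q$ has exactly $\dim Q$ leading words.
At most $2^{0.9n}$ words have fewer than $n/4$ runs.
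So we may assume that some unit vector $\psi\in Q$ has a leading word $x$ with at least $n/4$ runs.

An edit is an order-preserving partial injection on words.
Thus, if $Ex$ is defined, it is the leading word of $E\psi$.
Choose errors $E_1,\dots,E_N$ for which the words $E_ix$ are defined and distinct.
The vectors $E_i\psi$ are independent, so their Gram matrix $\lambda$ is positive definite.
By Fact~\ref{fact:KL}, the map $(\psi_i)\mapsto\sum E_i\psi_i$ on $Q^N$ has Gram operator $\lambda\otimes I$.
It is therefore injective, and $N\dim Q\le2^n$.

For $t$ deletions, Fact~\ref{fact:Lev} allows $N=\Omega(n^t)$.
Deletions from the $i$th and $j$th runs give words at Hamming distance $|i-j|$.
Deleting from every third run and flipping one bit gives $N=\Omega(n^2)$ in the second case.
\end{proof}

The next lemma says that a combination of diagrams cannot be concentrated on a few entries.

\begin{Lemma}\label{lem:spread}
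Let $\ell\ge2$ and $A\in\cV_{5k}(\ell)$. Then
$$\max_{x,y}|A_{yx}|^2\le \ell^{O(1)}\,2^{-\ell}\sum_{x,y}|A_{yx}|^2 .$$
\end{Lemma}
\begin{proof}
Put $h=5k$ and fix a pair $z=(x^*,y^*)$.
The matrix of an $h$-diagram $M$ is the indicator of a system of equations: $y_{i+s}=x_i$ along the segments, and one prescribed bit at each defect.
For an interval $I$, let $M_I$ be the indicator of the equations involving a variable indexed in $I$, with all other variables frozen at $z$.
Let $U_j(I)$ be the span of the $M_I$ for which $M$ has at most $j$ defects within distance $h$ of $I$.
Use the norm $\|F\|^2=2^{-|I|}\sum|F|^2$, and let $K_j(I)$ be the maximum of $|F(z)|^2$ on the unit ball of $U_j(I)$.
Trivially $K_j(I)\le2^{|I|}$.

For $|I|>2h$, the space $U_0(I)$ is spanned by at most $2h+1$ indicators, one for each shift.
Each has at least $2^{|I|-h}$ points in its support.
Two of them share at most $2^{3h}$ points, because two different shifts force periodicity.
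For large $|I|$, half of each support therefore meets no other support.
Hence $K_0(I)=O(1)$ for all $I$.

Now freeze $2h$ central positions of $I$, leaving intervals $I_1,I_2$ of length at most $|I|/2$.
No equation involves both, and no defect is within distance $h$ of both.
So the restriction of $U_j(I)$ lies in the orthogonal sum
$$\bigoplus_{i=0}^j\bigl(U_i(I_1)\ominus U_{i-1}(I_1)\bigr)\otimes U_{j-i}(I_2),$$
where $U_{-1}=0$.
This gives $K_j(I)\le4^h\sum_{i=0}^jK_i(I_1)K_{j-i}(I_2)$.
By induction on $j$, the right side is at most $O(1)(K_j(I_1)+K_j(I_2))+|I|^{O(1)}$.
Hence $K_j(I)\le(2|I|)^{O(1)}$.
Take $j=2h$ and $I=\{1,\dots,\ell\}$.
\end{proof}

\section{Quantum Codes Supported on Classical Deletion Codes}
A quantum code is supported on $C$ if it lies in the span of $\{\ket{x}:x\in C\}$.
Every code obtained from a partition of $C$ has this property, whatever amplitudes are used.
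The upper bound below is the Tverberg argument of Knill, Laflamme and Viola \cite{KLV}, together with a count of diagonals.

\begin{Theorem}\label{thm:price}
The least redundancy of a quantum $t$-deletion code supported on a classical $t$-deletion code is
$$r_C(n,t)+t\log n+O(\log\log n).$$
\end{Theorem}
\begin{proof}
Let $C$ be a classical $t$-deletion code and $M=E^\dagger F$, where $E,F$ are products of $t$ deletions.
Then $M_{yx}=0$ for distinct $x,y\in C$, so only the diagonal of $M$ matters.

\emph{Upper bound.}
Take an optimal $C$ and discard the words with a substring of length $\lceil(2t+2)\log n\rceil$ and period at most $t$.
By Fact~\ref{fact:Lev}, at least half of $C$ remains.
If the diagonal of $M$ is nonzero on a remaining word, all segments of nonzero shift have length $O(\log n)$.
The $i$th input defect and the $i$th output defect are then within distance $O(\log n)$ for every $i$.
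Hence there are only $d\le n^t(\log n)^{O(1)}$ such $M$.
Apply Fact~\ref{fact:Tv} to the points $(M_{xx})_M\in\mathbb{R}^d$.
It gives $\Omega(|C|/d)$ disjoint sets, with probability distributions $p$ on them, that have the same barycenter.
The vectors $\sum_x\sqrt{p(x)}\ket{x}$ span a code by Fact~\ref{fact:KL}.

\emph{Lower bound.}
Let $Q$ be supported on $C$, with projection $P$.
Put $\ell=\lfloor\log n-3\log\log n\rfloor$ and divide the positions into $t$ nearly equal intervals.
All but a fraction $\exp(-\Omega(\log^2n))$ of the words contain $0^\ell$ in each interval.
If the support of $Q$ contains no such word, the bound is immediate.
Otherwise, let $I_1,\dots,I_t$ be the positions of these zeros in one such word.

Let $F$ delete a $0$ at the first position of each $I_j$, and let $E$ delete a $0$ at the last.
The diagonal of $E^\dagger F$ is the projection $f$ onto the words vanishing on all $I_j$.
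Thus $PfP=\lambda P$ with $\lambda>0$, and $f$ is injective on $Q$.
So $\dim Q\le|C'|$, where $C'$ consists of the words of $C$ vanishing on all $I_j$.

Shorten each $I_j$ to $3t+1$ zeros, removing $m=t(\ell-3t-1)$ bits in all.
This turns $C'$ into a $t$-deletion code.
Indeed, suppose that two shortened words have a common subsequence after $t$ deletions.
In each shortened interval, one of the central $t+1$ positions is matched, and its partner lies in the same interval.
Reinserting the zeros at these matched positions shows that the original words are confusable.

Hence the redundancy of $Q$ is at least $m+r_C(n-m,t)$.
Concatenating the words of two $t$-deletion codes gives a $t$-deletion code.
Therefore $r_C(n,t)\le r_C(n-m,t)+O(\log m)$, which finishes the proof.
\end{proof}

\section{Generalization from Bit Sequences to Sectors}\label{sec:sectors}
The loss in Theorem~\ref{thm:price} arises because a short shift becomes a projection of very small rank on a classical code.
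To avoid this, we cut a word into blocks and record only a little information about each block.
The cuts are determined by marker patterns, as in classical deletion codes such as \cite{BGZ}.

Fix $0<\gamma<1/4$ and set
$$D=\lceil(\log n)^{3/2}\rceil,\quad W=\lceil\log^2n\rceil,\quad G=\lceil\gamma W\ln n\rceil,\quad L=W+G.$$
For a signed measure $\nu$ on words and an operator $A$, write $\nu(A)=\sum_x\nu(x)A_{xx}$.

\subsection{Partition of a Space into Quantum Codes}
One subspace on which given operators compress to scalars is provided by \cite{KLV}; see \cite{MT} for prescribed scalars in infinite dimensions.
We need to fill almost the whole space with few such subspaces, all with the same scalars.

\begin{Lemma}\label{lem:pave}
There is an absolute constant $C$ with the following property.
Let $m\ge2$ and $0<\rho<1/2$.
Let $\cA$ be a real space of Hermitian operators on $\mathbb{C}^N$, of dimension at most $m$, such that
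$$\|A\|^2\le m\,\tr(A^2),\qquad|\tr A|\le\eta\|A\|\qquad(A\in\cA).$$
Suppose that $\eta,1/N\le(\rho/m)^C$.
Then there are at most $m^C\log(1/\rho)$ orthogonal subspaces, of total dimension at least $(1-\rho)N$, on each of which $\cA$ compresses to zero.
\end{Lemma}
\begin{proof}
Assume $\cA\ne0$.
For a unit vector $v$, define $\varphi_v\in\cA^*$ by $\varphi_v(A)=\braket{v|A|v}$.
For a subspace $T$, let $\tr_T\in\cA^*$ be the normalized trace of the compression to $T$.
Put $m_0=(m+1)^3$.
Call $T$ $\beta$-rich if, for every $A\in\cA$ of norm $1$, every subspace of $T$ of codimension at most $m_0$ contains a unit vector $v$ with $\varphi_v(A)\ge\beta$.

\emph{Step 1. If $T$ is $\beta$-rich and $\|\varphi\|\le\beta$, then $\varphi=\varphi_v$ for a unit vector $v\in T$.}
By separation and Carath\'eodory's theorem, every subspace of $T$ of codimension at most $m_0$ contains $m+1$ unit vectors whose functionals have $\varphi$ in their convex hull.
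Choose $m+1$ such families in turn, each orthogonal to the earlier vectors and their images under $\cA$.
Fact~\ref{fact:Bar} gives $\varphi=\sum p_i\varphi_{v_i}$, with one $v_i$ from each family.
Take $v=\sum\sqrt{p_i}\,v_i$.

\emph{Step 2. Reservoirs.}
Put $\beta=1/(6m)$ and $\theta=\beta/m$.
If $\|A\|=1$, the positive part of $A$ has normalized trace at least $(1/m-\eta)/2\ge2\beta$.
So at least $\beta N$ eigenvalues are at least $\beta$.
Thus every subspace of codimension at most $\beta N/2$ is $\beta$-rich.

Let $\chi_a$ be the coordinate functionals of an Auerbach basis of $\cA$.
By Step 1, we can choose up to $\beta N/2$ orthonormal vectors with any prescribed functionals among the $\pm\beta\chi_a$.
Use them as bases of orthogonal spaces $S_1,\dots,S_J$, where $J=\lceil\log(1/\rho)\rceil$ and
$$\beta N2^{-j-2}\le s_j:=\dim S_j\le\beta N2^{-j-1}.$$
In each basis let all the functionals $\pm\beta\chi_a$ occur equally often.
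Then $\tr_{S_j}=0$.
Moreover, for $\|A\|=1$, at least $s_j/(2m)$ basis vectors $u$ of $S_j$ have $\varphi_u(A)\ge\theta$.

\emph{Step 3. One round.}
Let $S=S_j$ and $s=s_j$.
Let $B\perp S$ have dimension at most $48ms$, and let its unnormalized trace functional have norm at most $\eta N$.
We remove from $B\oplus S$ at most $m^{O(1)}$ subspaces with zero compression, leaving dimension at most $2s$.

Let $\kappa=c\theta^3/m^4$ for a small absolute constant $c$.
Vectors are removed one at a time, in batches of $\lfloor\kappa s\rfloor$.
The remaining space is $B'\oplus S'$, where $B'\subset B$ and $\dim S'=s$.
We start with $B'=B$ and $S'=S$, and continue while $\dim B'>s$.

Let $Z$ be the span of the current unfinished batch, and put $E=B'\cap(\cA Z)^\perp$.
Then $\|\tr_E-\tr_{B'}\|\le2m\kappa$.
For a random unit vector $e\in E$, the value $\varphi_e(A)$ has mean $\tr_E(A)$ and variance at most $\|A\|^2/\dim E$.
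Applying this to the Auerbach basis gives an $e$ with $\|\varphi_e-\tr_{B'}\|\le3m\kappa$.
Removing $e$ from $B'$ changes $\tr_{B'}$ by at most $3m\kappa/s$.
There are at most $48ms$ steps, and initially $\|\tr_B\|\le\eta N/s\le\kappa$.
Hence $\|\varphi_e\|\le\alpha:=150m^2\kappa$ at every step.

We show below that $T=S'\cap(\cA Z+\cA e)^\perp$ is $\theta/2$-rich.
Choose a unit vector $f\in T$ with $\varphi_f=-\frac{\theta}{2\alpha}\varphi_e$, and put
$$v=e\cos\omega+f\sin\omega,\qquad\tan^2\omega=2\alpha/\theta.$$
Then $\varphi_v=0$ and $v\perp\cA Z$, so $v$ can be added to the batch.
Remove $e$ from $B'$, and replace the direction $f$ in $S'$ by $f\cos\omega-e\sin\omega$.

Write $P_T$ for the projection onto $T$.
Since $e\perp S$, each step lowers $\Tr(P_SP_{S'})$ by at most $2\alpha/\theta$.
So at any step, a subspace $T'\subset T$ of codimension at most $m_0$ satisfies
$$\Tr\bigl(P_S(I-P_{T'})\bigr)\le96ms\alpha/\theta+m\kappa s+m+m_0\le s\theta^2/(32m).$$
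Given $\|A\|=1$, one of the $s/(2m)$ vectors $u$ of Step 2 is therefore within $\theta/4$ of $T'$.
Its normalized projection to $T'$ has value at least $\theta/2$ on $A$.
This proves richness.

\emph{Step 4.}
Start with $B=(S_1\oplus\dots\oplus S_J)^\perp$, and use the remainder of each round as the next $B$.
The dimension condition holds because $N\le48ms_1$ and $2s_j\le8s_{j+1}$.
The trace condition holds because all reservoirs and removed subspaces have zero trace.
The last remainder has dimension at most $2s_J\le\rho N$.
\end{proof}

\subsection{Constants that Do Not Depend on the Cuts}
The Knill--Laflamme constant of a diagram must be the same however the word is cut into blocks.
We take it from a measure $\mu$ with no long periodic stretches, so that it vanishes for long shifts.

\begin{Definition}[Reference Measure, $\mu$]
Let $\xi$ be a stationary finitely dependent process in which every $2k+3$ consecutive bits contain $10^k$.
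Take an independent sequence of uniform bits indexed by $\Z$.
On the union of all intervals of length $D$ where it has period at most $k$, replace it by $\xi$.
The law of the result is $\mu$.
\end{Definition}

The process $\xi$ exists by Fact~\ref{fact:HL}, since all concatenations of $10^k$ and $10^{k+1}$ are allowed.
The measure $\mu$ is stationary, and sets at distance at least $2D$ are independent.
On $n$ consecutive positions, it is within $\negl$ of the uniform measure in total variation.
No word of length $2D$ in its support has period at most $k$.
Indeed, either the middle $D$ bits were not replaced and have no such period, or the word contains $10^k$.

Call a word \emph{clean} if it has no substring of length $4D$ with period at most $k$.
A concatenation of words in the support of $\mu$, each of length at least $2D$, is clean.

\begin{Lemma}\label{lem:glue}
There is an integer $R=(\log n)^{O(1)}$, which may be taken divisible by any given constant, with the following property.
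For $W\le\ell\le n$, $r'\in\Z_R\cup\{*\}$ and $r\in\Z_R$, there are real signed measures $\nu_\ell^{r',r}$ of mass $1$ on $\{0,1\}^\ell$ such that:
\begin{enumerate}
\item For $A\in\cV_k(\ell)$, we have $|\nu_\ell^{r',r}(A)-\mu(A)|\le\negl\cdot\max_{x\ \mathrm{clean}}|A_{xx}|$.
\item If $\ell_1+\dots+\ell_J=n$, $r_0=*$, and $M$ is a $k$-diagram on $n$ qubits, then
$$R^{-J}\sum_{r_1,\dots,r_J}\Bigl(\bigotimes_j\nu_{\ell_j}^{r_{j-1},r_j}\Bigr)(M)=\mu(M).$$
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $c=4k+1$ and $H=20D(c+1)$.
Call a function \emph{simple} if it is a product of at most $c$ factors of the following kinds: the indicator of $x_i=a$, or the indicator of the equations $x_i=x_{i+s}$ for $i$ in an interval of length less than $4D$, where $0<|s|\le k$.
The diagonal of a $k$-diagram is simple or vanishes on all clean words.
All measures below give clean words, so only simple functions and their combinations matter.

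Let $\cF^-$ be the real span of the functions obtained from simple functions by freezing the variables outside an interval $(-h,0]$ with $h\le H$.
Define $\cF^+$ likewise with $(0,h]$.
Regard both as subspaces of $L^\infty(\mu)$.
Their dimensions are $(\log n)^{O(1)}$.
The covariance form on $\cF^-\times\cF^+$ has norm $\negl$, since $\mu$ is nearly uniform.

Declare an Auerbach basis of each space to be orthonormal.
This changes norms by factors $(\log n)^{O(1)}$.
Take the singular value decomposition
$$\mathrm{Cov}(F^-,F^+)=\sum_{i=1}^d\sigma_i\langle F^-,F_i^-\rangle\langle F^+,F_i^+\rangle,\qquad0<\sigma_i\le\negl.$$
Let $R\ge\max(2d,2)$, and label $2d$ elements of $\Z_R$ by the pairs $(i,\pm)$.
For these put
$$g_r=\pm\sqrt{\tfrac{R}{2\sigma_i}}\,(F_i^--\E F_i^-),\qquad h_r=\pm\sqrt{\tfrac{R}{2\sigma_i}}\,(F_i^+-\E F_i^+),$$
where $\E$ refers to $\mu$.
For all other indices, including $*$, put $g_r=h_r=0$.
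The functionals $\E[\,\cdot\,h_r]$ on $\cF^-$ and $\E[g_r\,\cdot\,]$ on $\cF^+$ have norm $\negl$, and
\begin{equation}\label{eq:glue}
\frac1R\sum_r\E[F^-(1+h_r)]\;\E[(1+g_r)F^+]=\E[F^-F^+].
\end{equation}
For a function $F$ of $x_1,\dots,x_\ell$, define
$$\nu_\ell^{r',r}(F)=\E[(1+g_{r'})F(1+h_r)],$$
with $h_r$ translated to $(\ell,\ell+H]$.
The mass is $1$, since $g_{r'}$ and $h_r$ are independent and have mean zero.

On each side of a cut, place $c+1$ \emph{seams} at distances $20D,40D,\dots,H$.
For a simple function, one seam on each side is \emph{free}, meaning more than $2D$ away from every factor.
Expectations factor across a free seam.

To prove 2, let $F$ be simple and freeze all blocks but the first two.
Split $F$ at a free seam on each side of the first cut.
The middle factor lies in $\cF^-\otimes\cF^+$, and the outer factors separate from the expectations.
By \eqref{eq:glue}, averaging over $r_1$ replaces $\nu_{\ell_1}^{*,r_1}\otimes\nu_{\ell_2}^{r_1,r_2}$ by $\nu_{\ell_1+\ell_2}^{*,r_2}$.
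Repeat this, and finally use $\sum_rh_r=0$.

To prove 1, let $F$ be a combination of simple functions on the block, with $|F|\le1$ on clean words.
We must bound $\E[gFh]$, where $(g,h)$ is $(g_{r'},1)$, $(1,h_r)$ or $(g_{r'},h_r)$.
Let $I$ and $I'$ be sets of seams inside the block, at its left and right ends respectively.
Let $\E^{I,I'}$ refer to the product of the marginals of $\mu$ on the pieces into which these seams cut $\Z$.
For a simple function, adding a free seam does not change the expectation.
Inclusion--exclusion and linearity give
$$\E[gFh]=\sum_{I\ne\emptyset,\ I'\ne\emptyset}(-1)^{|I|+|I'|}\,\E^{I,I'}[gFh].$$
In each of these $O(1)$ terms, condition on the middle pieces.
As a function of the two end pieces, $F$ lies in $\cF^+\otimes\cF^-$ and is bounded by $1$ on the product of the supports.
Apply $\E[\,\cdot\,h]$ and then $\E[g\,\cdot\,]$.
Both have norm at most $1$, and one has norm $\negl$.
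Complex $F$ are treated by taking real and imaginary parts.
\end{proof}

\subsection{Markers and Blocks}
A \emph{window} is a word of length $W$.
Give the windows independent random marks.
Each is red with probability $1/W$, and white otherwise.
Independently, with probability $1/G$, it carries a uniform digit from $\Z_R$.

\begin{Definition}[Marker and Block, $B_{\ell,r}$]
A marker is a word of length $L$ whose first $G$ windows are white and whose last window is red and carries a digit.
A block is a word that ends with a marker and contains no other occurrence of a marker.
The set of blocks of length $\ell$ with last digit $r$ is $B_{\ell,r}$.
\end{Definition}

No block is a proper prefix of another.
Consider the ideal model in which windows at different positions have independent marks.
A marker ends at a given position with probability
$$\delta=(1-1/W)^G/(WG)=n^{-\gamma-o(1)},\qquad\delta\le n^{-\gamma}.$$
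Let $p_\ell\le\delta$ be the probability that the first marker ends at $\ell$.
Put $\cL=\{\ell\le n^{2\gamma}:p_\ell\ge n^{-3}\}$.
Since $\sum_{j>\ell}p_j\le(1-\delta)^{\lfloor\ell/L\rfloor}$, we have $\sum_{\ell\notin\cL}p_\ell\le n^{-2}$.

Call a pair $(x,y)$ of words of length $\ell$ \emph{admissible} if the last window of each differs from the $k$ windows preceding the last window of the other.
Two blocks of equal length are admissible, and so is $(x,x)$ for a clean $x$.
Let $\|A\|_*$ be the maximum of $|A_{yx}|$ over admissible pairs.

\begin{Lemma}\label{lem:blocks}
The marks can be chosen so that the following hold for all $\ell\in\cL$, $r\in\Z_R$ and $A\in\cV_k(\ell)$, where $A^\circ$ is the compression of $A$ to the span of $B_{\ell,r}$:
\begin{align*}
|B_{\ell,r}|&=(1\pm\negl)2^\ell p_\ell/R,&|\tr A^\circ-\mu(A)|&\le\negl\cdot\|A\|_*,\\
\|A^\circ\|&\le\ell^{O(1)}\|A\|_*,&\|A\|_*^2&\le\ell^{O(1)}\tr(A^{\circ\dagger}A^\circ).
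\end{align*}
\end{Lemma}
\begin{proof}
Call $(x,y)$ \emph{related} if $M_{yx}=1$ for some $k$-diagram $M$.
A word is related to $\ell^{O(1)}$ words, which gives the bound on $\|A^\circ\|$.

The admissibility of a pair is witnessed by at most $4k$ of its bits.
Take a pair attaining $\|A\|_*$, and multiply $A$ on both sides by the projections fixing these bits.
The result lies in $\cV_{5k}(\ell)$, so Lemma~\ref{lem:spread} gives
\begin{equation}\label{eq:adm}
\|A\|_*^2\le\ell^{O(1)}\,2^{-\ell}\sum_{\mathrm{admissible}}|A_{yx}|^2 .
\end{equation}

Call a related pair \emph{generic} if neither word repeats a window, and equal windows of $x$ and $y$ are at most $k$ positions apart.
For a given diagram, any violation imposes at least $W-k$ independent equations on $x$ or on $y$.
So only $\negl\cdot2^\ell$ related pairs are not generic.
If $x$ repeats no window, then $\Pr[x\in B_{\ell,r}]=p_\ell/R$.
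We claim that every generic admissible pair satisfies
\begin{equation}\label{eq:pair}
\Pr[x,y\in B_{\ell,r}]\ge(\log n)^{-O(1)}p_\ell/R.
\end{equation}

Fix a diagram relating the pair, and overwrite the marks as follows.
\begin{itemize}
\item Make the last window of $y$ red, with digit $r$.
\item Make white those of the $G$ preceding windows of $y$ that are not among the corresponding $G$ windows of $x$. There are $O(W)$ of them.
\item Erase the digits of all windows of $x$ or $y$, except the two last windows, that end within $2L$ of a defect or of $\ell$. There are $O(G)$ of them.
\end{itemize}
Suppose that $x\in B_{\ell,r}$ before the change.
By genericity and admissibility, neither last window occurs at an earlier position in either word.
So both words end with a marker of digit $r$ afterwards.
Any other marker in $x$ or $y$ ends more than $2L$ away from $\ell$ and from the defects.
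None of its windows was recolored, so it was a marker before.
It lies inside a segment, so it occurs in $x$ before the end, a contradiction.
Thus $x,y\in B_{\ell,r}$ afterwards.
The overwritten marks already have the required values with probability $\Omega(1/(WGR))$, independently of the other marks.
This proves \eqref{eq:pair}.

For $|f|\le1$ supported on related admissible pairs, put
$$X_f=2^{-\ell}\sum_{x,y\in B_{\ell,r}}f(x,y).$$
Changing the marks of one window changes $X_f$ by at most $n^{O(1)}2^{-W}$.
By the Efron--Stein inequality, its variance is at most $n^{O(1)}2^{-W}$.
So any $n^{O(1)}$ prescribed variables $X_f$ are simultaneously within $\negl$ of their means for some choice of marks.

For each $\ell$, take an Auerbach basis $(A_a)$ of $\cV_k(\ell)$ modulo the kernel of $\|\cdot\|_*$.
Apply the last remark to the diagonals of the $A_a$ and to the entrywise products $\overline{A_a}A_b$.
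Then, for every $A$ with $\|A\|_*\le1$, both $2^{-\ell}\Tr A^\circ$ and $2^{-\ell}\Tr(A^{\circ\dagger}A^\circ)$ are within $\negl$ of their means.
The first mean is $\mu(A)p_\ell/R\pm\negl$.
By \eqref{eq:adm} and \eqref{eq:pair}, the second is at least $\ell^{-O(1)}\|A\|_*^2p_\ell/R$.
Since $p_\ell\ge n^{-3}$, the remaining assertions follow, with $A=I$ giving $|B_{\ell,r}|$.
\end{proof}

Fix such marks from now on.

\subsection{Encoder}
\begin{Lemma}\label{lem:inner}
For each $\ell\in\cL$ there are $\ell^{O(1)}$ indices $s$, dimensions $d_{\ell,s}$, and isometries $V_{\ell,s}^{r',r}$ from $\mathbb{C}^{d_{\ell,s}}$ into the span of $B_{\ell,r}$ such that:
\begin{enumerate}
\item For fixed $r',r$, the ranges for different $s$ are orthogonal.
\item For $A\in\cV_k(\ell)$, the operator $(V_{\ell,s}^{r',\tilde r})^\dagger AV_{\ell,s}^{r',r}$ is $\nu_\ell^{r',r}(A)I$ if $\tilde r=r$, and zero otherwise.
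\item $(1-3n^{-3})p_\ell\le R\,2^{-\ell}\sum_sd_{\ell,s}\le p_\ell$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For each pair $(r',r)$, let $\cA$ consist of the $A^\circ$ with $A\in\cV_k(\ell)$ Hermitian and $\nu_\ell^{r',r}(A)=0$.
By Lemmas~\ref{lem:glue} and \ref{lem:blocks}, Lemma~\ref{lem:pave} applies with $m=\ell^{O(1)}$, $\eta=\negl$ and $\rho=n^{-3}$.
We may assume $m\ge\dim\cV_k(\ell)$.
Since $\log n\le\ell$, we obtain $\ell^{O(1)}$ orthogonal subspaces on which every $A\in\cV_k(\ell)$ compresses to $\nu_\ell^{r',r}(A)I$.

This property passes to subspaces.
Trim the total dimension to $N_0=\lfloor(1-2n^{-3})2^\ell p_\ell/R\rfloor$.
For each pair, the list of dimensions divides $\{1,\dots,N_0\}$ into intervals.
Passing to the common refinement, we may assume that all pairs have the same list, still of length $\ell^{O(1)}$.

It remains to remove the terms with $\tilde r\ne r$.
Fix $r'$ and an entry $d$ of the list, with its $R$ subspaces.
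From these choose in turn subspaces of dimension $\lfloor d/(mR)\rfloor$, each orthogonal to the images of the earlier choices under $\cV_k(\ell)$.
They receive one index $s$.
Repeat on the orthogonal complements until their dimension is below $mR$.
This takes at most $2mR\ell$ repetitions, and the dimensions obtained depend only on $d$.
The total dimension lost is $\ell^{O(1)}$, which is negligible compared with $N_0$.
\end{proof}

\begin{Definition}[Sector and Encoder, $V_\sigma$]
A symbol is a triple $(\ell,s,\kappa)$ with $\ell\in\cL$, $s$ as above and $\kappa\in\Z_R$.
It is short if $\ell\le2L$, and long otherwise.
A sector is a string $\sigma=(\ell_j,s_j,\kappa_j)_{j=1}^J$ with $\sum\ell_j=n$ that has no $\lceil3/\gamma\rceil$ consecutive short symbols.
Its dimension is $d_\sigma=\prod_jd_{\ell_j,s_j}$.
With $r_0=*$, its encoder is
$$V_\sigma=R^{-J/2}\sum_{r_1,\dots,r_J\in\Z_R}\exp\Bigl(\frac{2\pi\mathrm{i}}R\sum_j\kappa_jr_j\Bigr)\bigotimes_{j=1}^JV_{\ell_j,s_j}^{r_{j-1},r_j}.$$
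\end{Definition}

\begin{Lemma}\label{lem:mass}
$\sum_\sigma d_\sigma\ge2^nn^{-2\gamma}$.
\end{Lemma}
\begin{proof}
Draw $n$ independent lengths with law $(p_\ell)$.
Given a length $\ell$, choose the symbol $(\ell,s,\kappa)$ with probability $2^{-\ell}d_{\ell,s}/p_\ell$, and declare failure with the remaining probability.
The draws begin with $\sigma$ with probability $2^{-n}d_\sigma$.

The lengths are distributed as the successive block lengths in the ideal model.
There, a block ends at $n$ whenever a marker ends at $n$ and none ends in $(n-L,n)$.
Given the first event, a marker at any one of those positions is either impossible or independent of it.
So some partial sum equals $n$ with probability at least $\delta(1-L\delta)$.
A failure occurs with probability at most $2/n$.
A forbidden run of short symbols occurs with probability at most $n(2L\delta)^{3/\gamma}\le1/n$.
\end{proof}

\subsection{Error-Correctability}
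In the next two lemmas, $M$ is a $2t$-diagram on $n$ qubits with $g\le2t$ gaps.

\begin{Lemma}\label{lem:diag}
$V_\sigma^\dagger MV_\sigma=\mu(M)I$ for every sector $\sigma$.
In particular, $V_\sigma$ is an isometry.
\end{Lemma}
\begin{proof}
At most $2t$ bits cross each boundary between blocks.
Summing over their values gives $M=\sum_a\bigotimes_jM_{j,a}$, where each $M_{j,a}$ is a $k$-diagram on $\ell_j$ qubits.
Expand $V_\sigma$ over $r$ and $V_\sigma^\dagger$ over $\tilde r$.
If $r\ne\tilde r$, the factor at the first differing index vanishes by Lemma~\ref{lem:inner}.
By the same lemma, the other terms give the left side of Lemma~\ref{lem:glue}(2) times $I$.
\end{proof}

\begin{Lemma}\label{lem:local}
If $V_\tau^\dagger MV_\sigma\ne0$, then
$$\sigma=\alpha_0\beta_1\alpha_1\cdots\beta_g\alpha_g,\qquad\tau=\alpha_0\beta_1'\alpha_1\cdots\beta_g'\alpha_g,$$
where the blocks of $\alpha_i$ occupy the same part of the $i$th segment of $M$ in both sectors.
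The strings $\beta_i,\beta_i'$ contain $O(1/\gamma)$ symbols in all, of which $O(1)$ are long.
\end{Lemma}
\begin{proof}
There are concatenations $x,y$ of blocks, with the lengths given by $\sigma,\tau$, such that $M_{yx}=1$.
Consider one segment, including its endpoints.
Call a cut or block in it \emph{common} if it occurs at the same place of the segment in $x$ and $y$.
A block inside the segment that starts at a common cut is common, because no block is a proper prefix of another.
So the common blocks of the segment form one run.

A long block $(p,q]$ of $x$ inside the segment ends at a common cut.
Indeed, a cut of $y$ in $(q-L,q)$ would give a second marker inside $(p,q]$.
Thus the marker $(q-L,q]$ lies in one block of $y$, which must end at $q$.
The same holds with $x,y$ exchanged.

Consequently, the blocks inside the segment that are not common are consecutive, and all but the last are short.
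There are at most $\lceil3/\gamma\rceil$ of them in each word.
Only $O(1)$ blocks lie inside no segment.
Call a common block \emph{stable} if its neighbors in both words, where they exist, belong to its run.
Each run has at most two blocks that are not stable.
The stable blocks of the first segment form a prefix, and those of the last form a suffix.
It remains to show that a stable block has the same symbol in $\sigma$ and $\tau$.

Expand the two encoders, marking the data of $\tau$ by tildes and giving corresponding blocks of a run the same index.
The diagram acts as the identity on the run.
So its $j$th block contributes the tensor factor
$$(V_{\ell_j,\tilde s_j}^{\tilde r_{j-1},\tilde r_j})^\dagger\,V_{\ell_j,s_j}^{r_{j-1},r_j}.$$
This vanishes unless $\tilde r_j=r_j$, since the sets $B_{\ell,r}$ are disjoint.
Let $j$ be stable.
In a nonzero term we also have $\tilde r_{j-1}=r_{j-1}$.
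Hence $\tilde s_j=s_j$ by Lemma~\ref{lem:inner}(1), and the factor is $I$.
The factor of the next block, if there is one, is $I$ for the same reason.
So $r_j$ appears only in the phase, and summing over $r_j$ forces $\tilde\kappa_j=\kappa_j$.
\end{proof}

Taking $M=I$ shows that different sectors have orthogonal ranges.

Write each symbol $(\ell,s,\kappa)$ in a prefix-free binary code with $O(\log\ell)$ bits.
This gives each sector a \emph{name} of at most $n$ bits.
The strings $\beta_i,\beta_i'$ of Lemma~\ref{lem:local} occupy
\begin{equation}\label{eq:bits}
O(\gamma\log n)+O(\gamma^{-1}\log\log n)=O(\gamma\log n)
\end{equation}
bits. The implied constant does not depend on $\gamma$.

\begin{Theorem}\label{thm:main}
Fix $t\ge1$ and $\varepsilon>0$.
For all sufficiently large $n$, there is a quantum $t$-edit code on $n$ qubits with redundancy at most
$$s(n,t,\lfloor\varepsilon\log n\rfloor)+\varepsilon\log n.$$
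\end{Theorem}
\begin{proof}
Put $b=\lfloor\varepsilon\log n\rfloor$.
Choose $\gamma<\varepsilon/3$ so small that \eqref{eq:bits} is at most $b$.
Color each sector by the length of its name modulo $2tb+1$, and by an optimal sketch of its name padded with zeros to length $n$.
By Lemma~\ref{lem:mass}, some color class has total dimension at least
$$2^{n-s(n,t,b)}n^{-2\gamma}/(2tb+1).$$
Let $Q$ be the sum of the ranges of its encoders, with projection $P$.

Let $M=E^\dagger F\ne0$, where $E,F$ are products of at most $t$ edits.
Suppose that $V_\tau^\dagger MV_\sigma\ne0$ for $\sigma,\tau$ in the class.
By Lemma~\ref{lem:local}, their names are within $2t$ $b$-substring edits.
Their lengths are congruent, hence equal.
The padded names are then also within $2t$ such edits, and the sketch forces $\sigma=\tau$.
Lemma~\ref{lem:diag} now gives $PMP=\mu(M)P$, and Fact~\ref{fact:KL} applies.
\end{proof}

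Even the greedy sketch thus reaches the coefficient $2t$.
By Theorem~\ref{thm:price}, a code supported on a classical deletion code can do so only if classical codes attain the sphere-packing coefficient $t$.

\section{Optimal Redundancy Code Construction}\label{sec:opt}
This section selects sectors for one deletion and one single-qubit error.
A first check, of about $\log n$ bits, excludes long shifts.
A second check of about the same size detects the three local changes that remain.

\subsection{A Classical Check for Three Local Changes}
Yekhanin \cite{Yek} used Behrend's sphere \cite{Beh} to construct codes of Hamming distance four.
The next lemma adapts this idea to changes that straddle two coordinates.

\begin{Lemma}\label{lem:beh}
Let $A,m\ge2$ and $d\ge1$ be integers, and let $U\le m^d$.
There is a map on $\{0,\dots,A-1\}^U$ with $(d+2)\log m+O(d\log A)$ output bits that separates any two distinct vectors differing only within three pairs of adjacent coordinates.
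\end{Lemma}
\begin{proof}
Label the coordinates $u$ by distinct points $z(u)\in\{1,\dots,m\}^d$ along a path with unit steps.
Let $\iota(u)<(17A^2)^d$ number the residue class of $z(u)$ modulo $17A^2$.
Let $p$ be a prime between $(17A^2)^d$ and twice that number.
For a vector $(c_u)$, put $w_u=c_uA^{u\bmod2}$ and record
$$\sum w_u\bmod7A^2,\qquad\sum w_uz(u)\bmod7A^2m,\qquad\sum w_u|z(u)|^2\bmod7A^2dm^2,$$
together with $\sum w_u\iota(u)^j\bmod p$ for $0\le j\le5$.

Suppose that two vectors as in the statement have the same record.
Let $e_u$ be the difference of their weights $w_u$.
At most six $e_u$ are nonzero, and $|e_u|<A^2$.
So the first three congruences for $e$ are equalities, and
$$\sum_ue_u|z(u)-o|^2=0\qquad\text{for every }o\in\mathbb{R}^d.$$

Divide the support of $e$ into at most three nonempty groups, each within an adjacent pair.
The sum of $e_u$ over a group is nonzero, by the choice of weights.
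These sums add to zero, so one sign occurs exactly once.
We may assume that the first group is negative and the others are positive.
Choose a label in each group, let $o$ be that of the first, and let $\rho$ be the largest distance from $o$ to a chosen label.
Then $0\ge\rho^2-3A^2(2\rho+1)$, so $\rho\le7A^2$.

All labels in the support are therefore within $14A^2+2$ of each other, and their values $\iota(u)$ are distinct.
The Vandermonde equations give $e_u\equiv0\pmod p$ for all $u$.
Hence $e=0$, a contradiction.
\end{proof}

\subsection{Codes for One Deletion and One Single-Qubit Error}
\begin{Theorem}\label{thm:opt}
The least redundancy of a quantum code on $n$ qubits that corrects one deletion together with one arbitrary single-qubit error is $(2+o(1))\log n$.
The upper bound is attained by codes that also allow an insertion in place of the deletion.
\end{Theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem:lower}.
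For the upper bound, fix a small $\varepsilon>0$.
Use Section~\ref{sec:sectors} with $t=2$ and $\gamma$ sufficiently small in terms of $\varepsilon$.

A diagram $M=E^\dagger F$ of this error model involves at most one deletion, one insertion and two single-qubit errors.
Its shifted segments lie between the deletion and the insertion, and all have the same shift, $1$ or $-1$.
Suppose that $V_\tau^\dagger MV_\sigma\ne0$.
We define two checks whose agreement forces $\sigma=\tau$.
Let the integer $c=O(1/\gamma)$ bound the number of blocks of $\sigma$ and $\tau$ that are not stable.

\emph{First check.}
Put $q=\lceil c/\varepsilon\rceil$ and take $R$ divisible by $q$.
The class of a symbol is $\kappa\bmod q$.
Keep only the sectors in which, for every $N$, any $N$ consecutive symbols contain $N/q\pm\sqrt N\log n$ symbols of each class.
In the proof of Lemma~\ref{lem:mass}, the classes are independent and uniform.
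By Hoeffding's inequality, the dimension discarded is $\negl\cdot2^n$.

Let $\Phi_i(\sigma)$ be the sum of the end positions of the blocks of class $i$.
Put $X=n^\varepsilon$ and $Y=(2X)^{1/(q-c)}$.
Choose distinct primes $\pi_i\in[Y,2Y]$, one for each class.
Record
$$\lfloor10\,\Phi_i(\sigma)/X^j\rfloor\bmod10\pi_i\qquad(i\in\Z_q,\ 2\le j\le1/\varepsilon).$$
This takes $(1+O(\varepsilon))\log n$ bits.

Let $N$ be the number of stable blocks in shifted segments.
They form at most five runs.
At least $q-c$ classes occur only in stable blocks, and for these classes
$$|\Phi_i(\sigma)-\Phi_i(\tau)|=N/q\pm5\sqrt N\log n.$$
Suppose that $N/q\ge X^2$, and choose $j\ge2$ with $X^j\le N/q<X^{j+1}$.
The error term is $o(X^j)$.
If the records agree, $N/(qX^j)$ is within $1/5$ of a multiple of each of these $q-c$ primes.
Its nearest integer lies in $[1,X+1]$ and is divisible by their product, which is at least $2X$.
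This is impossible.

Hence $N<qX^2$.
Since blocks have length at most $n^{2\gamma}$, the shifted segments span at most $n^{3\varepsilon}$ positions.
By Lemma~\ref{lem:local}, a block that is not stable lies within $cn^{2\gamma}+O(1)$ of a gap.
So outside three intervals of length at most $n^{4\varepsilon}$, the two sectors have the same symbols at the same positions.

\emph{Second check.}
Divide the positions into cells of length $\lceil n^{4\varepsilon}\rceil$.
The word of a cell is the part of the name describing the blocks that end in the cell.
It has $O(n^{4\varepsilon})$ bits.
The cell words of $\sigma$ and $\tau$ differ only within three pairs of adjacent cells.

A stable block moves by at most one position, so at most two of them enter or leave a cell.
By Lemma~\ref{lem:local} and \eqref{eq:bits}, the two words of a cell are within six $\lfloor\varepsilon\log n\rfloor$-substring edits.
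The graph of this relation on cell words has degree $n^{O(\varepsilon)}$.
Color it properly with $A=n^{O(\varepsilon)}$ colors.
Apply Lemma~\ref{lem:beh} to the vector of colors, with $d=\lceil\varepsilon^{-1/2}\rceil$ and $m=\lceil n^{1/d}\rceil$.
This takes $(1+O(\sqrt\varepsilon))\log n$ bits.
If this record also agrees, all cell words agree, and $\sigma=\tau$.

Choose the values of the two checks for which the total dimension of the sectors is largest.
By Lemma~\ref{lem:diag} and Fact~\ref{fact:KL}, the sum of their ranges corrects the stated errors.
By Lemma~\ref{lem:mass}, its redundancy is at most $(2+O(\sqrt\varepsilon))\log n$.
Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Concluding Remarks}
The paper has established three results.
\begin{itemize}
\item Supporting a quantum $t$-deletion code on a classical one costs $t\log n+O(\log\log n)$ additional qubits. This determines the limit of the partition method asked about in \cite{Hag}.
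\item Through sectors, every classical sketch for $t$ short substring edits gives a quantum $t$-edit code with no first-order loss.
\item For one deletion and one single-qubit error, the sphere-packing coefficient $2$ is attained.
\end{itemize}

The following problems are not answered here.
\begin{enumerate}
\item[Q1:] Is the optimal redundancy of quantum $t$-deletion codes $(t+o(1))\log n$ for every $t$?

By Theorem~\ref{thm:main} and Lemma~\ref{lem:lower}, it suffices to find classical sketches whose coefficient tends to $t$ as $\varepsilon\to0$.
The theorem of \cite{EnGad} cannot be substituted directly, since it gives codes rather than sketches and treats substrings of bounded length.

\item[Q2:] Can the sectors be encoded and decoded efficiently?

The blocks have at most $n^{2\gamma}$ qubits, but Lemma~\ref{lem:pave} gives no small circuits for their isometries.
\end{enumerate}

\end{document}
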